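\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsfonts}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{example}{Example}
\newcommand{\ba}{\backslash}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newproof{proof}{Proof}
\newproof{proofa}{Proof of Theorem~\ref{main}}
\newproof{proofb}{Proof of Theorem~\ref{three}}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Splitter theorems for multimatroids:\\ connectivity without tightness, and $3$-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chun, Chun and Noble proved a splitter theorem for connected tight multimatroids. We prove one for all connected non-degenerate multimatroids, and hence for all connected delta-matroids and all $2$-connected ribbon graphs. We also prove a splitter theorem for $3$-connected tight multimatroids with skew classes of any size. It contains both Seymour's Splitter Theorem and Krotov's theorem on retracts of finite $n$-ary quasigroups. Finally, we show that tightness cannot be dropped from the $3$-connected theorem, even if any bounded number of skew classes may be removed at once.
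\end{abstract}

\begin{keyword}matroid \sep delta-matroid \sep multimatroid \sep splitter theorem \sep $3$-connected \sep ribbon graph \sep quasigroup
\MSC[2020]{05B35}
\end{keyword}

\maketitle

\section{Introduction}

A \emph{delta-matroid} $D=(E,\mathcal F)$ consists of a finite set $E$ and a non-empty family $\mathcal F$ of \emph{feasible} subsets of $E$ with the following property: for $F,F'\in\mathcal F$ and $x\in F\btu F'$, some $y\in F\btu F'$, possibly equal to $x$, satisfies $F\btu\{x,y\}\in\mathcal F$. It is \emph{even} if $|F|$ has the same parity for all $F\in\mathcal F$. The bases of a matroid provide an example.

The feasible sets of the \emph{deletion} $D\ba e$ are those of $D$ that avoid $e$. The feasible sets of the \emph{contraction} $D/e$ are the sets $F-e$ with $e\in F\in\mathcal F$. When one of these families is empty, it is replaced by the other. Repeating these operations produces the \emph{minors} of $D$. We call $D$ \emph{connected} unless $E$ has a partition into non-empty sets $E_1$ and $E_2$ such that $\mathcal F=\{F_1\cup F_2:F_i\in\mathcal F_i\}$ for some families $\mathcal F_i$ of subsets of $E_i$.

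A splitter theorem allows one to shrink an object while keeping both its connectivity and a given minor. Matroid theory has two basic results of this kind. The first is due to Brylawski~\cite{Bry} and Seymour~\cite{Sey77}. The second is a standard form of Seymour's Splitter Theorem~\cite{Sey80}; see~\cite[Chapter~12]{Oxley}.

\begin{theorem}\label{bry}
If $M$ and $N$ are connected matroids, $N$ is a minor of $M$ and $e\in E(M)-E(N)$, then one of $M\ba e$ and $M/e$ is connected and has $N$ as a minor.
\end{theorem}

\begin{theorem}\label{sey}
Let $M$ be a $3$-connected matroid other than a wheel or a whirl, and let $N$ be a $3$-connected proper minor of $M$ with at least four elements. Then, for some $e$, one of $M\ba e$ and $M/e$ is $3$-connected and has a minor isomorphic to $N$.
\end{theorem}

Building on work of Bouchet~\cite{mmiii}, Chun, Chun and Noble~\cite{CCN} extended Theorem~\ref{bry} to tight multimatroids, and in particular to even delta-matroids. An example of Gasse, reported in~\cite{mmiii}, shows that without tightness it may be impossible to remove a prescribed element and stay connected. Our first main result, Theorem~\ref{main}, shows that some element can nevertheless always be removed. For delta-matroids it gives the following.

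\begin{theorem}\label{delta}
Let $D$ be any connected delta-matroid and let $D'$ be a connected proper minor of $D$. Then, for some $e\in E(D)-E(D')$, one of $D\ba e$ and $D/e$ is connected and has $D'$ as a minor.
\end{theorem}

Cameron and Mayhew~\cite{CM} proved a theorem of the same form for clutters. Our proof is a short extremal argument, in the spirit of classical work on the essential variables of a function~\cite{Sal}.

Our second main result, Theorem~\ref{three}, raises the connectivity: it extends Theorem~\ref{sey} to all tight multimatroids. The closest earlier results concern three special classes.
\begin{itemize}
\item For binary even delta-matroids, or equivalently for prime graphs under pivoting, there is a splitter theorem of Geelen~\cite{Geelen}; see also~\cite{GO}.
\item For isotropic systems there are chain theorems of Bouchet~\cite{Bprime} and Allys~\cite{Allys}.
\item For $n$-ary quasigroups, Krotov~\cite{Kro1} proved that if the largest arity of an irreducible retract lies between $3$ and $n-3$, then the quasigroup is reducible; see also~\cite{KP}. The frames of Section~\ref{sec3} are an analogue of his grouping of the variables around such a retract.
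\end{itemize}
The usual proofs for matroids and graphs rely on a submodular connectivity function. We work instead by counting minors, which is equally effective for skew classes of every size.

One would like a single theorem with both improvements, that is, a splitter theorem for all $3$-connected multimatroids. Theorem~\ref{fail} shows that this is false, already for delta-matroids.

Section~\ref{sec2} introduces multimatroids and treats the connected case. Section~\ref{sec3} treats the $3$-connected case. Section~\ref{sec4} gives applications, including the fact that in a ribbon graph at least half of the edges outside the given minor can be removed.

\section{Multimatroids and the connected case}\label{sec2}

Our terminology is that of Bouchet~\cite{mmi,mmii,mmiii}. Let $\Omega$ be a partition of a finite set $U$ into \emph{skew classes}, or simply \emph{classes}. A \emph{subtransversal} is a subset of $U$ with at most one element in each class. For $X\subseteq\Omega$, an element \emph{lies in} $X$ if its class belongs to $X$, and a \emph{transversal of $X$} consists of one element from each class in $X$. We write $S+x$ for $S\cup\{x\}$. The classes of elements named $a,b,c$ are always denoted by $\alpha,\beta,\gamma$.

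A \emph{multimatroid} $Q=(U,\Omega,r)$ has a function $r$ on its subtransversals that satisfies two axioms.
\begin{enumerate}
\item On the subsets of each transversal of $\Omega$, the function $r$ is the rank function of a matroid.
\item A subtransversal $S$ spans at most one element of each class that avoids $S$. Here $S$ \emph{spans} $x$ if $r(S+x)=r(S)$.
\end{enumerate}
Independent sets, bases and circuits are defined from $r$ as for matroids. We call $Q$ \emph{non-degenerate} if every class has at least two elements, and a \emph{$q$-matroid} if every class has exactly $q$. It is \emph{tight} if it is non-degenerate and, for each $\omega\in\Omega$, each transversal of $\Omega-\omega$ spans an element of $\omega$. We write $|Q|$ for the number of classes.

All multimatroids below are non-degenerate. Adding one element at a time, we obtain the following.
\begin{itemize}
\item[(E)] If $Y$ is a set of classes avoiding a subtransversal $S$, then some transversal $T$ of $Y$ satisfies $r(S\cup T)=r(S)+|T|$.
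\end{itemize}
In particular, the bases are transversals of $\Omega$, and the ranks of the transversals of $\Omega$ determine $r$.

For a subtransversal $A$, the \emph{minor} $Q|A$ has the classes that avoid $A$ and the rank function $S\mapsto r(S\cup A)-r(A)$. If $X$ is its set of classes, we call it a minor \emph{on} $X$. The order in which the elements of $A$ are removed is immaterial. We write $\M(Q,X)$ for the set of minors of $Q$ on $X$. Two such minors count as the same only if their rank functions are equal.

A set $X\subseteq\Omega$ is a \emph{separator} if $r(S\cup T)=r(S)+r(T)$ whenever $S$ and $T$ are subtransversals lying in $X$ and in $\Omega-X$, respectively. Separators are closed under complements and intersections, so the minimal non-empty ones partition $\Omega$. These are the \emph{components} of $Q$, and $Q$ is \emph{connected} if it has at most one. A separator of $Q$ restricts to a separator of each minor, so the classes of a connected minor belong to a single component.

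The main theorem of~\cite{CCN} is as follows.

\begin{theorem}\label{ccn}
Let $Q$ be a connected tight multimatroid, let $Q|A$ be connected and let $e\in A$. If $Q|e$ is disconnected, then for every other element $x$ in the class of $e$, the minor $Q|x$ is connected and has $Q|A$ as a minor.
\end{theorem}

Given a minor $N$ of $Q$, call an element $x$ \emph{removable} if $Q|x$ is connected and has $N$ as a minor. Our first main result dispenses with tightness and says where a removable element can be found.

\begin{theorem}\label{main}
Let $Q$ be a connected non-degenerate multimatroid, and let $N=Q|A$ be a connected minor with at least one class. If $e\in A$, then
\begin{enumerate}
\item $e$ is removable; or
\item some removable element lies in a component of $Q|e$ that contains no class of $N$.
\end{enumerate}
Moreover, if $|A|\geq2$, then there are at least two removable elements.
\end{theorem}

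We prepare for the proof with three lemmas. A class is \emph{singular} if it contains an element of rank zero. A singular class stays singular in every minor that contains it. The first part of the next lemma is~\cite[Proposition~5.5]{mmii}. The second follows from the first by choosing the elements of $I$ one at a time; compare~\cite[Theorem~5.6]{mmii}.

\begin{lemma}\label{sing}
If $x$ and $y$ belong to the same singular class of $Q$, then $Q|x=Q|y$. Every minor of $Q$ is equal to $Q|I$ for some independent set $I$.
\end{lemma}

\begin{lemma}\label{sep}
A set $X\subseteq\Omega$ is a separator if and only if $|\M(Q,X)|=1$. In particular, $\{\omega\}$ is a separator whenever $\omega$ is singular.
\end{lemma}

\begin{proof}
If $X$ is a separator, then the rank function of any minor on $X$ is the restriction of $r$. Conversely, suppose that there is only one minor on $X$, with rank function $r'$, and let $S$ be a subtransversal lying in $X$. By (E), $r'(S)=r(S)$. So $r(S\cup T)=r(S)+r(T)$ for every transversal $T$ of $\Omega-X$. By submodularity the same holds for every subset of such a transversal. For the last assertion, take $X=\Omega-\omega$ and use Lemma~\ref{sing}.\qed
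\end{proof}

Let $Q$ and $N$ be as in Theorem~\ref{main}, and call an element $a$ \emph{safe} if $N$ is a minor of $Q|a$. For safe $a$, let $K(a)$ be the component of $Q|a$ containing the classes of $N$, and put $L(a)=\Omega-K(a)-\alpha$. Thus $a$ is removable exactly when $L(a)$ is empty. Let $Q_a$ be the unique minor of $Q|a$ on $K(a)$. It is connected and has $N$ as a minor.

\begin{lemma}\label{shrink}
If $a$ is safe and $\beta\in L(a)$, then every element of $\beta$ is safe, and some $b\in\beta$ satisfies $L(b)\subseteq L(a)-\beta$.
\end{lemma}

\begin{proof}
Let $b\in\beta$. As $Q_a$ is the only minor of $Q|a$ on $K(a)$, it is a minor of $Q|a|b$, and so of $Q|b$. Hence $b$ is safe and $K(a)\subseteq K(b)$.

Suppose that $K(b)=K(a)$ for all $b\in\beta$. Then $Q_a$ is the only minor on $K(a)$ of each $Q|b$. Every minor of $Q$ on $K(a)$ is a minor of some $Q|b$, so Lemma~\ref{sep} shows that $K(a)$ is a separator of $Q$. This is a contradiction.

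We may therefore choose $b\in\beta$ with $K(b)\neq K(a)$. If $\alpha\in L(b)$, then the first paragraph, with $a$ and $b$ interchanged, gives $K(b)\subseteq K(a)$, which is false. So $K(b)\supseteq K(a)+\alpha$, as required.\qed
\end{proof}

\begin{proofa}
Let $a$ be safe but not removable. Repeated use of Lemma~\ref{shrink} gives a removable element lying in $L(a)$. Taking $a=e$ proves the first assertion.

Now suppose that $|A|\geq2$ and that $x$ is the only removable element. Let $\omega$ be its class, and choose $a\in A-x$. Then $\omega\in L(a)$, so every element of $\omega$ is safe. Take $y\in\omega-x$. As $y$ is not removable, a removable element lies in $L(y)$. But $\omega\notin L(y)$, a contradiction.\qed
\end{proofa}

A minor with just one class is connected, and that class may be chosen freely. So we also obtain a chain theorem.

\begin{corollary}\label{chain}
If $Q$ is a connected non-degenerate multimatroid with $|Q|\geq2$, then at least two classes contain an element $x$ such that $Q|x$ is connected.
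\end{corollary}

The following construction will be used several times. Let $\C$ be a family of non-empty subtransversals such that any two members choose different elements in at least two classes that both of them meet. Put $r(S)=|S|-1$ if $S$ contains a member of $\C$, and $r(S)=|S|$ otherwise. A subtransversal contains at most one member of $\C$, and both axioms follow at once. We denote this multimatroid by $Q(\C)$. Its circuits are the members of $\C$.

\begin{example}
Let $m\geq2$. Take classes $\omega_i=\{x_i,x_i'\}$ for $0\leq i\leq m+1$, and let $\C$ consist of $\{x_0,x_1,\dots,x_m\}$ and $\{x_1',\dots,x_m',x_{m+1}\}$. No separator splits a circuit, so $Q=Q(\C)$ is connected. For $1\leq i\leq m$, the set $\{\omega_{m+1}\}$ is a separator of $Q|x_i$, and $\{\omega_0\}$ is a separator of $Q|x_i'$. Hence Corollary~\ref{chain} is best possible.

For $N=Q|\{x_1,\dots,x_{m+1}\}$, only the two elements of $\omega_{m+1}$ are removable. So the bound in Theorem~\ref{main} is also best possible, and arbitrarily many classes may be unusable.
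\end{example}

Non-degeneracy is needed in both results. If the uniform matroid $U_{1,3}$ is viewed as a $1$-matroid, then each $Q|x$ consists of two loops.

\section{$3$-connected multimatroids}\label{sec3}

Let $(X,Y)$ be a partition of $\Omega$. We call $X$ \emph{$2$-separating} if there are functions $\varphi$ and $\psi$, defined on the transversals of $X$ and of $Y$ respectively, such that
\begin{equation}\label{twosum}
r(S\cup T)=r(S)+r(T)-[\varphi(S)=\psi(T)]
\end{equation}
for all transversals $S$ of $X$ and $T$ of $Y$. The bracket is $1$ if the equality inside it holds and $0$ otherwise. This is the rank formula for the two-sum of multimatroids; see~\cite[Section~3]{MNT}. Separators are $2$-separating, and so are complements of $2$-separating sets. A connected multimatroid is \emph{$3$-connected} if it has no $2$-separating set $X$ with $|X|,|\Omega-X|\geq2$. We check in Section~\ref{sec4} that this agrees with the usual notion for matroids.

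An \emph{$N$-minor} is a minor isomorphic to $N$. Here is our second main result.

\begin{theorem}\label{three}
Let $Q$ be a $3$-connected tight multimatroid, and let $N$ be a $3$-connected proper minor of $Q$ with $|N|\geq4$. Then
\begin{enumerate}
\item for some element $a$, the minor $Q|a$ is $3$-connected and has an $N$-minor; or
\item there is a cyclic sequence of elements $a_i$, with classes $\omega_i$, such that for every $i$ the classes $\omega_i,\dots,\omega_{i+3}$ are distinct, the pair $\{\omega_{i-1},\omega_{i+1}\}$ is $2$-separating in $Q|a_i$, and $Q|a_i|a_{i+1}$ is $3$-connected and has an $N$-minor.
\end{enumerate}
In particular, one can remove one or two classes from $Q$ and keep both $3$-connectivity and an $N$-minor.
\end{theorem}

The sequence in (ii) plays the role of the alternating spokes and rim elements of a wheel. We now work towards the proof.

Let $J$ be a basis of a tight multimatroid $Q$. For each class $\omega$, the set $J\cup\omega$ contains exactly one circuit. The \emph{fundamental graph} of $J$ has vertex set $\Omega$, and $\omega'\neq\omega$ is adjacent to $\omega$ when this circuit meets $\omega'$. We need the following results of Bouchet~\cite[Propositions~4.1, 6.1 and~7.3, Theorems~8.3 and~8.7]{mmiii}.

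\begin{theorem}\label{bouchet}
Let $Q$ be tight. Then every minor of $Q$ is tight, and the following hold.
\begin{enumerate}
\item Adjacency in the fundamental graph $G$ of a basis $J$ is symmetric, and the components of $G$ are those of $Q$. If $b\in J$, then $J-b$ is a basis of $Q|b$ with fundamental graph $G-\beta$.
\item If $Q$ is connected, then each class contains at most one element $x$ such that $Q|x$ is disconnected.
\end{enumerate}
\end{theorem}

We note three consequences for a tight multimatroid $Q$.
\begin{itemize}
\item If $\{\omega\}$ is a separator, then $\omega$ is singular, because an element of $\omega$ spanned by a transversal of $\Omega-\omega$ has rank zero.
\item If $Q$ is connected, then by (ii) it has a connected minor on every set of classes.
\item If $Q$ is connected, then it is a $q$-matroid for some $q\geq2$. Indeed, two adjacent classes carry a connected minor, and the circuits of this minor form a perfect matching between them.
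\end{itemize}
The first two lemmas show that $2$-separating sets can be recognized by counting minors.

\begin{lemma}\label{line}
Let $M$ be a tight $q$-matroid with set of classes $X+\omega$, where $\omega$ is non-singular. Then $|\M(M,X)|=q$. Moreover, $\M(M,X)$ determines $M$ up to an isomorphism that fixes every element lying in $X$.
\end{lemma}

\begin{proof}
Let $y\in\omega$ and extend $y$ to a basis. As $\{\omega\}$ is not a separator, $\omega$ has a neighbour in the fundamental graph, so $y$ belongs to a circuit $C$. The set $C-y$ spans $y$ and no other $y'\in\omega$. It therefore has different ranks in $M|y$ and $M|y'$. Hence the $q$ minors on $X$ are distinct. They determine the ranks of all transversals of $M$, since $r_M(S+y)=1+r_{M|y}(S)$.\qed
\end{proof}

\begin{lemma}\label{count}
Let $Q$ be a tight $q$-matroid and let $X\subseteq\Omega$.
\begin{enumerate}
\item If $X$ is not a separator, then $|\M(Q,X)|\geq q$.
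\item $X$ is $2$-separating if and only if $|\M(Q,X)|\leq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=\Omega-X$. By Lemma~\ref{sep} we may assume that $X$ is not a separator, and then two transversals of $Y$ give different minors. We may choose them to differ in only one class $\omega$. Removing their common elements gives a minor $M$ on $X+\omega$ in which $\omega$ is non-singular, by Lemma~\ref{sing}. Now Lemma~\ref{line} proves (i).

Suppose that $|\M(Q,X)|\leq q$, so that $\M(Q,X)=\M(M,X)$. Let $S$ be a subtransversal lying in $X$. By (E), $S$ has rank $r(S)$ in some minor of $Q$ on $X$. This is a minor of $M$, and taking minors never increases rank. So
\begin{equation}\label{rank}
r_M(S)=r(S).
\end{equation}
For a transversal $S$ of $X$, let $\varphi(S)$ be the element of $\omega$ that $S$ spans in $M$. For a transversal $T$ of $Y$, define $\psi(T)\in\omega$ by $Q|T=M|\psi(T)$. Then
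\[r(S\cup T)-r(T)=r_M(S+\psi(T))-1=r(S)-[\varphi(S)=\psi(T)].\]

Conversely, suppose that \eqref{twosum} holds. The first paragraph, applied to $Y$, gives a class $\xi\in X$ and a transversal $S_0$ of $X-\xi$ that spans no element of $\xi$. Thus $r(S_0+x)$ is the same for all $x\in\xi$. For each transversal $T$ of $Y$, the set $S_0\cup T$ spans exactly one $x\in\xi$, and \eqref{twosum} forces $\psi(T)=\varphi(S_0+x)$. So $\psi$ takes at most $q$ values. By \eqref{twosum}, $\psi(T)$ determines $Q|T$.\qed
\end{proof}

Removing a class outside $X$ cannot increase the number of minors on $X$. Since the definition is symmetric in $X$ and $Y$, it follows that a $2$-separating set of a tight $q$-matroid restricts to a $2$-separating set of every minor.

Let $M$ be connected and tight, and let $(B,X)$ be a partition of its classes into non-empty $2$-separating sets. A \emph{$B$-reduction} of $M$ is a minor on $X+\omega$, for some $\omega\in B$, in which $\omega$ is non-singular. For every $\omega\in B$ there is a connected minor on $X+\omega$, and it is a $B$-reduction. By Lemmas~\ref{line} and~\ref{count}, each $B$-reduction has the same minors on $X$ as $M$ has. So any two $B$-reductions are related by an isomorphism that fixes every element lying in $X$. In particular, all of them are connected. We write $M_B$ for any one of them.

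\begin{lemma}\label{reduce}
With this notation, the following hold.
\begin{enumerate}
\item If $|X|\geq2$ and $c$ lies in $X$, then $M|c$ is connected if and only if $M_B|c$ is connected.
\item Suppose that $|B|,|X|\geq2$, that $b$ lies in $B$ and $c$ lies in $X$, and that $M|b$ is connected. Then $M|b|c$ is connected if and only if $M|c$ is connected.
\item If $|B|\geq2$ and $T$ is an independent transversal of $B$, then $M|b$ is connected for some $b\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $M|c$ is connected, then it has a connected minor $M|c|S$ on $(X-\gamma)+\omega$, where $\omega\in B$. The class $\omega$ is non-singular in this minor, so $M|S$ is a $B$-reduction. Conversely, if $M_B|c$ is connected, then for every $\omega\in B$ the set $(X-\gamma)+\omega$ is contained in a component of $M|c$. As $X-\gamma$ is non-empty, $M|c$ is connected.

(ii) A $(B-\beta)$-reduction of $M|b$ is a $B$-reduction of $M$. Apply (i) to both $M$ and $M|b$.

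(iii) By \eqref{rank}, $T$ is independent in $M_X$. Extend it to a basis of $M_X$. The fundamental graph is connected, so it has at least two vertices that are not cut-vertices, and one of them belongs to $B$. Thus $M_X|b$ is connected for some $b\in T$. Now use (i), with $B$ and $X$ interchanged.\qed
\end{proof}

Fix a $3$-connected tight multimatroid $N$ with $k\geq4$ classes. Given a partition $(B_1,\dots,B_k)$ of the classes of $M$, a \emph{set of representatives} consists of one class from each part. The partition is a \emph{frame} if every $B_i$ is $2$-separating and $M$ has an $N$-minor on some set of representatives. The parts of a frame are its \emph{branches}.

\begin{lemma}\label{frame}
Let $M$ be connected and tight.
\begin{enumerate}
\item Suppose that $M$ has a frame. Then every connected minor on a set of representatives is isomorphic to $N$. Hence the frame restricts to a frame of every connected minor that meets all the branches.
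\item If $M$ has a frame and $Z$ is $2$-separating, then $Z$ or its complement is contained in a branch. Hence two frames with a common set of representatives have the same branches.
\item Suppose that $M$ has an $N$-minor on $K$, and that no $3$-connected minor of $M$ with more than $k$ classes has an $N$-minor. Then $K$ is a set of representatives of a frame of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write two connected minors on sets of representatives as
\[M|(T_1\cup\dots\cup T_k)\quad\text{and}\quad M|(T_1'\cup\dots\cup T_k'),\]
where $T_i$ and $T_i'$ lie in $B_i$. Both $M|T_i$ and $M|T_i'$ are $B_i$-reductions, so they are related by an isomorphism fixing every element that lies outside $B_i$. Replacing $T_i$ by $T_i'$, for one $i$ at a time, therefore preserves the isomorphism type. The second assertion follows, because a connected minor has a connected minor on each set of its classes.

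(ii) By (i), every set $K$ of representatives carries an $N$-minor. So $|Z\cap K|\leq1$ or $|Z\cap K|\geq k-1\geq3$. Changing one representative changes $|Z\cap K|$ by at most one, so the same alternative holds for all $K$. Thus $Z$ or its complement meets at most one branch.

Now let $Z$ be a branch of a second frame that shares a set of representatives with the first. The complement of $Z$ contains $k-1$ of these representatives, so it is $Z$ that is contained in a branch of the first frame. By symmetry, the branches coincide.

(iii) We use induction on $|M|$, the case $|M|=k$ being trivial. If $|M|>k$, then $M$ is not $3$-connected. So it has a partition $(B,X)$ into $2$-separating sets, each with at least two classes. As $N$ is $3$-connected, we may assume that $|B\cap K|\leq1$.

Let $M|T$ be the given minor on $K$. If $B\cap K$ is empty, then $M|T$ is a minor of every $B$-reduction. Otherwise, removing the elements of $T$ that lie in $B$ gives a $B$-reduction. In either case we have a $B$-reduction $M_B$, on $X+\omega$ say, with $M|T$ as a minor.

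By induction, $M_B$ has a frame with $K$ as a set of representatives. Replace $\omega$ by $B$ in its branch. For every $Z\subseteq X$ we have $\M(M,Z)=\M(M_B,Z)$. Each new part or its complement is contained in $X$, so Lemma~\ref{count} shows that we have a frame of $M$.\qed
\end{proof}

The next lemma is the key step. It lets us detect a failure to be $2$-separating by removing an element from another $2$-separating set.

\begin{lemma}\label{key}
Let $Q$ be a tight $q$-matroid and let $Q|a$ be connected. Let $B$ and $X$ be disjoint $2$-separating sets of $Q|a$, with $|B|\geq2$ and $X\neq\emptyset$. If $X$ is not $2$-separating in $Q$, then there is an element $b$ lying in $B$ such that $Q|a|b$ is connected and $X$ is not $2$-separating in $Q|b$.
\end{lemma}

\begin{proof}
Suppose that there is no such element, and put $\M=\M(Q|a,X)$. Let $b$ lie in $B$, with $Q|a|b$ connected. By Lemma~\ref{count}, $Q|a|b$ has at least $q$ minors on $X$, while $Q|a$ and $Q|b$ each have at most $q$. Therefore $\M(Q|b,X)=\M$.

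By Lemma~\ref{sing}, any minor of $Q$ on $X$ is $Q|T$ for an independent transversal $T$ of $\Omega-X$. Let $T'$ be $T$ with its element of $\alpha$ omitted. If $T'$ spans $a$, then Lemma~\ref{sing} gives $Q|T=Q|(T'+a)\in\M$. Otherwise $T'$ is independent in $Q|a$. By Lemma~\ref{reduce}(iii), it then contains an element $b$ lying in $B$ with $Q|a|b$ connected, and again $Q|T\in\M$. So $Q$ has at most $q$ minors on $X$, contrary to Lemma~\ref{count}.\qed
\end{proof}

\begin{proofb}
Let $Q$ be a $q$-matroid. Among the $3$-connected proper minors of $Q$ that have an $N$-minor, choose one with as many classes as possible, and rename it $N$. Put $k=|N|$. If $|Q|=k+1$, then (i) holds, so assume that $|Q|\geq k+2$. Lemma~\ref{frame}(iii) applies to every connected proper minor of $Q$ with an $N$-minor.

Call an element $a$ an \emph{anchor} if $Q|a$ is connected and has an $N$-minor. Theorem~\ref{main} shows that anchors exist. Let $a$ be one, and let $(B_1,\dots,B_k)$ be a frame of $Q|a$. An element $b$ is \emph{admissible} if it lies in a branch with at least two classes and $Q|a|b$ is connected. Each class in such a branch contains at least $q-1$ admissible elements.

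Let $b$ be admissible. The sets $B_j-\beta$ form a frame of $Q|a|b$. Since $Q|a|b$ is connected, one of the following two cases occurs.
\begin{itemize}
\item The class $\alpha$ is singular in $Q|b$. Then $Q|a|b$ is the only minor of $Q|b$ on its set of classes. By Lemma~\ref{count}, every $2$-separating set of $Q|a|b$ is $2$-separating in $Q|b$.
\item The minor $Q|b$ is connected, so $b$ is an anchor. Choose a set of representatives of the sets $B_j-\beta$. By Lemma~\ref{frame}, $Q|b$ has a unique frame with these representatives, and it is obtained by adding $\alpha$ to one of the sets $B_j-\beta$. We denote this index $j$ by $h(b)$.
\end{itemize}

\medskip\noindent\emph{Claim 1. We have $|Q|=k+2$.}

\smallskip
Suppose that $|Q|\geq k+3$. We first arrange that two branches have at least two classes. If this is not already so, then we may assume that $|B_1|\geq3$. Apply Lemma~\ref{key} with $B=B_1$ and $X=B_2\cup\dots\cup B_k$. We obtain an admissible $b$ lying in $B_1$ such that $Q|b$ is connected and $h(b)\neq1$. The frame of $Q|b$ has two branches with at least two classes, and we replace $a$ by $b$. So we may assume that $|B_1|,|B_2|\geq2$.

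Let $x$ and $y$ be admissible elements lying in $B_1$ and $B_2$, respectively. By Lemma~\ref{reduce}(ii), $Q|a|x|y$ is connected. So either $\{x,y\}$ spans an element of $\alpha$, or $Q|x|y$ is connected. In the latter case $\alpha$ is non-singular in $Q|x$ and in $Q|y$, so both are connected. Their frames restrict to frames of $Q|x|y$ with a common set of representatives. Lemma~\ref{frame}(ii) now gives the following.
\begin{itemize}
\item[($*$)] If $Q|x|y$ is connected, then $h(x)$ and $h(y)$ are defined and equal.
\end{itemize}

Neither $B_1$ nor $B_2$ is $2$-separating in $Q$. Lemma~\ref{key}, with $(B,X)=(B_1,B_2)$, gives an admissible $b$ lying in $B_1$ such that $B_2$ is not $2$-separating in $Q|b$. Thus $Q|b$ is connected and $h(b)=2$. Similarly, there is an admissible $c$ lying in $B_2$ such that $Q|c$ is connected and $h(c)=1$. By ($*$), the set $\{b,c\}$ spans an element $z\in\alpha$. Choose admissible elements $b'$ and $c'$ lying in $B_1-\beta$ and $B_2-\gamma$, respectively.

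Suppose that $\{b',c\}$ spans an element of $\alpha$. This element is $z$, as $\{b,b',c\}$ spans only one element of $\alpha$. The connected multimatroid $Q|c$ has no singular class, and in it both $b$ and $b'$ span $z$. So $b$ spans $b'$ in $Q|c$. The class of $b'$ is then singular in the connected minor $Q|a|b|c$, which is impossible. Hence $Q|b'|c$ is connected, and ($*$) gives $h(b')=1$. By symmetry, $h(c')=2$.

In the frame of $Q|b'$, the branch containing $\alpha$ has at least two classes, and $c'$ lies outside it. Both $Q|b'|a$ and $Q|b'|a|c'$ are connected, so $Q|b'|c'$ is connected by Lemma~\ref{reduce}(ii). Since $h(b')\neq h(c')$, this contradicts ($*$) and proves Claim~1.

\medskip
For each anchor $a$, a frame of $Q|a$ now has one branch with two classes, and its other branches are singletons. By Lemma~\ref{frame}(ii), this branch is the only $2$-separating pair of classes in $Q|a$. Denote it by $P(a)$.

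\medskip\noindent\emph{Claim 2. Let $a$ be an anchor with $P(a)=\{\beta,\gamma\}$. Then there is an anchor $c\in\gamma$ such that $Q|a|c\cong N$ and $P(c)=\{\alpha,\delta\}$ for some $\delta\neq\beta$.}

\smallskip
Put $X=\Omega-\{\alpha,\beta,\gamma\}$. If $c\in\gamma$ is admissible, then $Q|a|c\cong N$ by Lemma~\ref{frame}(i). So if the claim fails, then $X$ is $2$-separating in $Q|c$ for every admissible $c\in\gamma$. As in the proof of Lemma~\ref{key}, each such $c$ satisfies $\M(Q|c,X)=\M(Q|a,X)$.

By Lemma~\ref{key}, there is an admissible $b$ such that $X$ is not $2$-separating in $Q|b$, and it must belong to $\beta$. Then $Q|b$ is connected and $P(b)=\{\alpha,\delta\}$ for some $\delta\in X$.

Let $c\in\gamma$ be admissible, and suppose that $\alpha$ is non-singular in $Q|b|c$. By Lemma~\ref{line}, both $Q|b|c$ and $Q|a|b$ have $q$ minors on $X$, and in each case these are the members of $\M(Q|a,X)$. The same lemma gives $Q|b|c\cong Q|a|b\cong N$. But $\{\alpha,\delta\}$ is $2$-separating in $Q|b|c$, and $k\geq4$, a contradiction. Hence $\alpha$ is singular in $Q|b|c$ for every admissible $c\in\gamma$.

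If $q\geq3$, then there are at least two such elements $c$, contrary to Theorem~\ref{bouchet}(ii) for $Q|b$. If $q=2$, take an admissible $c\in\gamma$, and let $z\in\alpha$ be the element that it spans in $Q|b$. Then $z$ also spans $c$ in $Q|b$. By Lemma~\ref{sing}, the three transversals of $\{\alpha,\gamma\}$ that meet $\{z,c\}$ give the same minor of $Q|b$. So $|\M(Q|b,X)|\leq2$, contrary to the choice of $b$. This proves Claim~2.

\medskip
Start with any anchor $a_0$, and use Claim~2 to choose $a_1$ in a class of $P(a_0)$. For $i\geq1$, write $P(a_i)=\{\omega_{i-1},\omega_{i+1}\}$, and use Claim~2 to choose $a_{i+1}\in\omega_{i+1}$. Then $Q|a_i|a_{i+1}\cong N$ and $P(a_{i+1})=\{\omega_i,\omega_{i+2}\}$ with $\omega_{i+2}\neq\omega_{i-1}$. So any four consecutive classes are distinct. We may make the choice of $a_{i+1}$ depend only on $a_{i-1}$ and $a_i$. The sequence is then eventually periodic, and one period satisfies (ii).\qed
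\end{proofb}

In contrast with the connected case, nothing like Theorem~\ref{three} holds without tightness.

\begin{theorem}\label{fail}
For every $m\geq3$ there is a $3$-connected $2$-matroid $Q$ with a $3$-connected minor $N$ such that $|N|\geq4$, $|Q|=|N|+m$, and no minor $M$ of $Q$ with $|N|<|M|<|Q|$ is $3$-connected and has an $N$-minor.
\end{theorem}

\begin{proof}
Choose an even integer $k$ with $2^{k-2}>k+3m+1$. Take disjoint sets $K$ and $Z$ of two-element classes, with $|K|=k$ and $|Z|=m$. Identify the transversals of $K\cup Z$ with the words $(u,v)\in\mathbb F_2^K\times\mathbb F_2^Z$. Write $e_i$ for a unit vector and $\mathbf 1$ for an all-ones vector.

Fix a vector $w\in\mathbb F_2^K$ of odd weight. For each $z\in Z$ choose $u_z\in\mathbb F_2^K-\{0,\mathbf 1\}$ of even weight, in such a way that the pairs $\{u_z,u_z+\mathbf 1\}$ are distinct. There are $2^{k-2}-1\geq m$ pairs to choose from. Let $\C$ consist of the following words:
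\begin{enumerate}[label=(\alph*)]
\item $(u,0)$, where $u$ is non-zero and has even weight;
\item $(w+e_n,\mathbf 1)$, where $n\in K$;
\item $(w+u,\mathbf 1+e_z)$, where $z\in Z$ and $u\in\{0,u_z,u_z+\mathbf 1\}$.
\end{enumerate}
Any two of these words differ in at least two places. Put $Q=Q(\C)$, and let $N$ be the minor obtained by fixing every coordinate in $Z$ to be $0$. Both are connected, since each has a circuit meeting every class.

Let $(X,Y)$ be a partition of $K\cup Z$ with $|X|,|Y|\geq2$, and suppose that $X$ is $2$-separating. Transversals $S$ of $X$ and $T$ of $Y$ are independent, so \eqref{twosum} says that $S\cup T\in\C$ exactly when $\varphi(S)=\psi(T)$. It follows that if $p,p',p''\in\C$, where $p+p'$ is supported in $X$ and $p+p''$ is supported in $Y$, then $p+p'+p''\in\C$. Up to interchanging $X$ and $Y$, there are three cases. In each of them we give three words that violate this.
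\begin{itemize}
\item If $|X\cap K|,|Y\cap K|\geq2$, choose $s$ and $t$ of weight two, supported in $X\cap K$ and $Y\cap K$ respectively. Take $(s+t,0)$, $(t,0)$ and $(s,0)$.
\item If $X\subseteq Z$, choose distinct $z,z'\in X$. Take $(w,\mathbf 1+e_z)$, $(w,\mathbf 1+e_{z'})$ and $(w+u_z,\mathbf 1+e_z)$.
\item If $X\cap K=\{n\}$, choose $z\in X\cap Z$, and choose $u\in\{u_z,u_z+\mathbf 1\}$ vanishing at $n$. Take $(w,\mathbf 1+e_z)$, $(w+e_n,\mathbf 1)$ and $(w+u,\mathbf 1+e_z)$.
\end{itemize}
Hence $Q$ is $3$-connected. The first case also shows that $N$ is $3$-connected.

The minor $N$ has $2^{k-1}-1$ dependent transversals. Any other way of fixing $m$ coordinates retains at most $2^{k-2}$ words of type (a), and so fewer than $2^{k-1}-1$ words in all. Therefore a minor $M$ with an $N$-minor and $|N|<|M|<|Q|$ is obtained by fixing the coordinates in $Z-Z'$ to be $0$, for some non-empty proper subset $Z'$ of $Z$.

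If $|Z'|\geq2$, put $X=Z'$. Each surviving word restricts to $0$ or to $\mathbf 1$ on $X$, according as its weight on $K$ is even or odd. If $|Z'|=1$, then only words of type (a) survive, and we put $X=Z'+n$ for any $n\in K$. In both cases, the restriction of a surviving word to $X$ is determined by its other coordinates. Let $\varphi(S)=S$. Let $\psi(T)$ be the transversal of $X$ that completes $T$ to a surviving word, or a new symbol if there is none. Then \eqref{twosum} holds, so $M$ is not $3$-connected.\qed
\end{proof}

\section{Applications to delta-matroids, ribbon graphs and quasigroups}\label{sec4}

We use the following correspondence from~\cite{mmi}; see also~\cite[Section~3]{CCN}. A delta-matroid $D=(E,\mathcal F)$ determines a $2$-matroid $Q_2(D)$ with a class $\{e,e'\}$ for each $e\in E$ and a basis $F\cup(E-F)'$ for each $F\in\mathcal F$. Every $2$-matroid arises in this way. We have $Q_2(D/e)=Q_2(D)|e$ and $Q_2(D\ba e)=Q_2(D)|e'$. Moreover, $Q_2(D)$ is connected exactly when $D$ is connected, and tight exactly when $D$ is even.

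Theorem~\ref{delta} now follows from Theorem~\ref{main}, or from Corollary~\ref{chain} when $D'$ is empty and $|E|\geq2$. The remaining case is trivial. Likewise, Theorem~\ref{fail} is a statement about delta-matroids.

For some delta-matroids there are many more choices for the element in Theorem~\ref{delta}. Brijder and Hoogeboom~\cite{BH} showed that each \emph{vf-safe} delta-matroid $D$ determines a tight $3$-matroid $Q_3(D)$, with classes $\{e,e',e''\}$, such that $Q_3(D\ba e)=Q_3(D)|e$ and $Q_3(D/e)=Q_3(D)|e'$. The separators of $Q_3(D)$ correspond to those of $D$~\cite[Section~3]{CCN}.

The delta-matroid $D(G)$ of a ribbon graph $G$ is vf-safe, and its formation commutes with deletion and contraction. It is connected if and only if $G$ is $2$-connected. For these facts and the definitions, see~\cite{CCN,CMNR}. We disregard isolated vertices throughout.

\begin{proposition}\label{half}
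Let $D$ be a connected vf-safe delta-matroid with a non-empty connected minor $D'$. For at least half of the elements $e$ of $E(D)-E(D')$, one of $D\ba e$ and $D/e$ is connected and has $D'$ as a minor. The same holds for ribbon graphs, with ``$2$-connected'' in place of ``connected''.
\end{proposition}

\begin{proof}
Put $Q=Q_3(D)$ and identify its classes with the elements of $D$. Call an element of $E(D)-E(D')$ \emph{good} if it has the stated property, and \emph{bad} otherwise. For bad $e$, choose $a_e\in\{e,e'\}$ so that the corresponding deletion or contraction $D_e$ has $D'$ as a minor. Then $D_e$ is disconnected. Let $L_e$ be the non-empty set of its elements outside the component containing $E(D')$.

If $f\in L_e$, then the way in which $f$ is removed from $D_e$ does not affect this component. So both $D\ba f$ and $D/f$ have $D'$ as a minor. By Theorem~\ref{bouchet}(ii), one of them is connected. Thus every element of $L_e$ is good, and it suffices to show that $L_e\cap L_f=\emptyset$ for distinct bad elements $e$ and $f$.

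As $f\notin L_e$, the class $f$ is non-singular in $Q|a_e$. So $\{a_e,a_f\}$ extends to a basis of $Q$. Its fundamental graph is connected, and $L_e$ is the set of vertices that $e$ separates from $E(D')$. The same holds for $L_f$ and $f$. A path from $L_e\cap L_f$ to $E(D')$ would meet both $e$ and $f$. If it meets $f$ first, then $f\in L_e$, and otherwise $e\in L_f$. Both are impossible.

For ribbon graphs, only the assertion about $f\in L_e$ needs a separate justification. A ribbon graph is built by joins and disjoint unions from $2$-connected pieces, whose edge sets are the components of its delta-matroid. Deleting or contracting an edge in one piece leaves the other pieces unchanged. So the same argument applies.\qed
\end{proof}

In~\cite[Section~3]{CCN} there is an example showing that, in a non-orientable ribbon graph, a prescribed edge may be bad. It has just two edges outside the minor, so the fraction in Proposition~\ref{half} cannot be increased.

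We turn to Theorem~\ref{three}. Let $M$ be a matroid on $E$, with connectivity function $\lambda(X)=r(X)+r(E-X)-r(E)$. If $\lambda(X)\leq1$, then $M$ is a direct sum or a $2$-sum along $X$, and its only minors on $X$ are $M\ba(E-X)$ and $M/(E-X)$. In general, its minors on $X$ have $\lambda(X)+1$ different ranks. By Lemma~\ref{count}, $X$ is $2$-separating in $Q_2(M)$ exactly when $\lambda(X)\leq1$. So the two notions of $3$-connectivity agree.

To recover Theorem~\ref{sey}, suppose that outcome (ii) holds for $Q_2(M)$, and let $e_i$ be the element of $M$ corresponding to $\omega_i$. The triple $\{e_{i-1},e_i,e_{i+1}\}$ is a triangle if $a_i$ represents a contraction, and a triad otherwise. The two types alternate, since $Q_2(M)|a_i|a_{i+1}$ is connected. Hence every initial segment $\{e_1,\dots,e_l\}$ has connectivity at most two.

Let $W$ be the set of all the $e_i$. The last element of $W$ to make its first appearance lies in both the closure and the coclosure of the earlier ones. So $\lambda(W)\leq1$, and thus $|E-W|\leq1$. Each $e\in W$ is in a triangle and in a triad, so neither $M\ba e$ nor $M/e$ is $3$-connected. Oxley and Wu~\cite{OW} showed that a $3$-connected matroid with at least four elements, other than a wheel or a whirl, has at least two elements whose deletion or contraction is $3$-connected. Therefore $M$ is a wheel or a whirl.

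Finally, an \emph{$n$-ary quasigroup} of order $q\geq2$ may be viewed as a family $\C$ of transversals of $n+1$ classes of size $q$, such that each transversal of $n$ of the classes extends to exactly one member of $\C$. Then $Q(\C)$ is a connected tight $q$-matroid, and its proper minors with at least two classes correspond to the \emph{retracts} of the quasigroup. Equation~\eqref{twosum} says that membership of $\C$ is expressed by an equation $\varphi(S)=\psi(T)$. So $Q(\C)$ is $3$-connected exactly when the quasigroup is \emph{irreducible}. Theorem~\ref{three} therefore includes the theorem of Krotov~\cite{Kro1}, for finite order, that was quoted in the introduction.

For each even $n\geq6$ and each $q$ divisible by four, Krotov~\cite{Kro2} constructed an irreducible $n$-ary quasigroup of order $q$ that has an irreducible retract of arity $n-2$ but none of arity $n-1$. So outcome (ii) cannot be omitted for these values of $q$, just as wheels show that it cannot be omitted for $q=2$. We have not classified the tight multimatroids for which outcome (i) fails.

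\end{document}
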